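# Filling the Sign-Preservation Board

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal error of calibrated forecasting is governed by the "sign-preservation game," whose value $S(n,m)$ is the number of signs that can be kept on a board of $n$ cells using $m$ requests. This value never exceeds $\lceil n/2\rceil$, and it reaches $\lceil n/2\rceil$ after about $n^2/8$ requests. Chen (2026) showed that it is far smaller when $m\le n^{1.053}$, and asked whether it stays below $(1/2-\varepsilon)n$ as long as $m$ is at most a small multiple of $n^2$. We settle this question. First, the exponent $2$ is correct: for every $a<2$, only $n^{1-\Omega(1)}$ signs can be kept with $n^a$ requests. Second, the answer is nevertheless negative: $(1/2-o(1))n$ signs can be kept with $o(n^2)$ requests.

**Contents**

1. Introduction
2. The Setup
3. Below Exponent Two the Board Stays Sparse
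4. Quadratic Time Is Not Needed

Appendix · References

## 1 Introduction

A forecaster is *calibrated* if the announced probabilities match the realized frequencies. Foster and Vohra (1998) showed that this can be guaranteed against every sequence of outcomes. The best possible speed depends on how well old errors can be undone. A surplus of rainy days among the days with forecast $p$ can be worked off when the chance of rain falls below $p$, but it persists as long as that chance stays above $p$.

The *sign-preservation game* (Qiao and Valiant 2021; Dagan et al. 2025) isolates this effect. A *pointer* requests empty cells on a row of $n$ cells, and a *labeler* writes a plus or a minus in each requested cell. A plus may be erased by a later request to its left, and a minus by a later request to its right. The value $S(n,m)$ is the number of signs that the pointer can keep with $m$ requests (see Section 2).

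The labeler can always hold the pointer to $\lceil n/2\rceil$ signs. Whether the pointer can get close to this with only $n$ requests turned out to decide whether the classic $T^{2/3}$ calibration bound is optimal. Dagan et al. (2025) proved that the pointer cannot. This leaves a basic question about the game:

> *How many requests does it take to fill a constant fraction of the board?*

Chen (2026) placed the answer between $n^{1.053}$ and about $n^2/8$. His Section 6 poses the problem of whether there are constants $\varepsilon>0$ and $C$ such that
$$S(n,m)\le\left(\tfrac12-\varepsilon\right)n\qquad\text{whenever } C\sqrt m\le n\le m. \tag{1}$$
We show that (1) has the right exponent, but is false.

**The exponent is two.** For every $a<2$ there is an $\varepsilon>0$ such that $S(n,m)\le n^{1-\varepsilon}$ for all large $n$ and all $m\le n^a$ (Theorem 1). This extends the polynomial saving of Dagan et al. from $a=1$ to the largest possible range of exponents.

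The proof does not construct a labeler. It follows the conditional expectation of the final board, which is a martingale, through a nested sequence of binnings. A nearly full board is almost uniform at most scales. We show that at such scales the signs near the pointer must have very small survival probabilities, so that each request contributes very little.

**Quadratic time is not needed.** For every $\varepsilon>0$ the pointer can keep $(1/2-\varepsilon)n$ signs with
$$n^2\exp\left(-c\sqrt{\ln n/\ln\ln n}\right)$$
requests, where $c=c(\varepsilon)>0$ (Theorem 5). Thus (1) fails for every $\varepsilon$ and every $C$.

The pointer follows a random walk that has a little momentum at each of many scales. Momentum of size $\lambda$ saves a fraction of order $\lambda$ of the time, whereas the predictability that it creates costs only order $\lambda^2$.

**What is not determined.** Our results concern the time at which the board fills. They do not improve the known numerical bounds on the calibration exponent. The constant $\varepsilon$ of Theorem 1 is not explicit, and we do not find the exact size of the subpolynomial saving over $n^2$.

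### 1.1 Related Work

Qiao and Valiant (2021) introduced the game to prove the first calibration lower bound above $\sqrt T$. Dagan et al. (2025) allowed cells to be reused, related the game to calibration in both directions, and proved that $S(n,n)=O(n^{1-\varepsilon})$. Dai and Fishelson (2026) and Chen (2026) refined their recursive labeler. Chen's bound $S(n,m)=O(n^{0.015}m^{0.935})$ is sublinear for $m\le n^{1.053}$, which is the widest such range that we know of.

The preprint *The Exponent of Sequential Calibration Against Adaptive and Oblivious Adversaries* (2026) expresses the calibration exponent as $\max_a(1+b(a))/(2+a)$, where
$$b(a):=\lim_{n\to\infty}\log_nS(n,\lfloor n^a\rfloor).$$
The preprint *Optimal Sequential Calibration* (2026) gives an efficient forecaster with the optimal exponent. In this notation, we show that $b$ first reaches $1$ exactly at $a=2$.

Several of our tools have precedents. The equalizing randomization of Lemma 2 is in the spirit of forecast hedging (Foster and Hart 2021). Summing entropy over nested intervals is a standard device in fractal geometry (see, e.g., Hochman and Shmerkin 2012). Evaluating a random pointer by its preservation probabilities is due to Dagan et al. (2025), and geometric means of this kind appear in the "hidden modes" of Chen (2026). Walks with momentum are classical (Goldstein 1951), and so is the construction of a path from nested crossings (Knight 1962).

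### 1.2 Outline of the paper

Section 2 defines the game. Section 3 proves the upper bound on the number of signs, and Section 4 constructs the fast pointer and combines the two results. The Appendix contains a counting argument and two computations for the walk with momentum. The proofs use no earlier result on the game.

## 2 The Setup

### 2.1 The Game

The *board* consists of the cells $1,\ldots,n$, all initially empty. In each step the pointer either stops or *requests* an empty cell $e$. The labeler may then erase any minuses strictly to the left of $e$ and any pluses strictly to the right of $e$, and must write a plus or a minus in $e$. At most $m$ requests are made. The pointer maximizes, and the labeler minimizes, the number of signs on the final board.

This is a finite game of perfect information, so it has a value $S(n,m)$ and both players have optimal pure strategies. The value is nondecreasing in $n$ and in $m$, because the pointer may ignore cells and may stop.

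We say that the labeler *erases fully* if it erases everything that it may. In that case every plus on the board lies to the left of every minus.

### 2.2 Notation

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell_1$ norm, and $\mathbf 1_e$ for the unit vector of cell $e$. For $X\in\mathbb R^K$, the vector $\widetilde X$ is obtained from $X$ by subtracting the average of its coordinates from each coordinate.

## 3 Below Exponent Two the Board Stays Sparse

Our first result is:

**Theorem 1.** *For every $a<2$ there is an $\varepsilon>0$ such that*
$$S(n,m)\le n^{1-\varepsilon}$$
*for all sufficiently large $n$ and all $m\le n^a$.*

We turn an optimal pointer into a martingale in Section 3.1, prove an inequality for one scale in Section 3.2, and add up the scales in Section 3.3.

### 3.1 From a Pointer to a Martingale

**Lemma 2.** *There is a random play of the game, with final board $\xi\in\{-1,0,1\}^n$, that has the following properties. Let $\mathcal F_t$ be the history of the first $t$ signs, let $e_t$ be the $t$-th request, and let $g_t$ be the probability given $\mathcal F_{t-1}$ that the $t$-th sign is never erased ($g_t:=0$ if the pointer has stopped). Put $\varphi_t:=\mathbb E[\xi\mid\mathcal F_t]$ and $w_t(x):=|\varphi_t(x)|$. Then:*

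**(i)** *Always $\|\xi\|_1\ge S(n,m)$, and every plus of $\xi$ lies to the left of every minus.*

**(ii)** *If a $t$-th request is made, then $\varphi_{t-1}$ is nonnegative to the left of $e_t$, zero at $e_t$, and nonpositive to the right of $e_t$.*

**(iii)** *$w_0=0$, and $\mathbb E[w_t\mid\mathcal F_{t-1}]=w_{t-1}+g_t\mathbf 1_{e_t}$ for $1\le t\le m$.*

**Proof.** Let the pointer use an optimal pure strategy and let the labeler erase fully. This gives (i), however the signs are chosen. The possible plays form a finite binary tree, and $e_t$ is determined by $\mathcal F_{t-1}$.

We assign probabilities to the signs from the leaves up. Consider a node below which all probabilities have been assigned. Let $\alpha$ be the probability that a plus written at this node is never erased, and let $\beta$ be the same probability for a minus. Write a plus with a probability $q\in[0,1]$ that satisfies
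$$q\alpha=(1-q)\beta .$$

With this choice, every sign written after time $t$ contributes zero to $\mathbb E[\xi\mid\mathcal F_t]$. Hence $\varphi_t(x)$ is the current sign at $x$ multiplied by its conditional probability of never being erased. This gives (ii), since $e_t$ is empty and the request $e_t$ erases the minuses to its left and the pluses to its right.

It also shows that $w_t(x)$ is the probability given $\mathcal F_t$ that the final board has a sign at $x$ that was written by time $t$. This gives (iii). $\square$

It is convenient to let the mass $g_t$ enter gradually. For $0\le s\le g_t$, call
$$(\varphi,w,e):=(\varphi_{t-1},\;w_{t-1}+s\mathbf 1_{e_t},\;e_t)$$
a *state*, and note that $w(e)=s$. Define a measure $\pi$ on states by
$$\int f\,d\pi:=\mathbb E\left[\sum_{t=1}^m\int_0^{g_t}f(\varphi_{t-1},\,w_{t-1}+s\mathbf 1_{e_t},\,e_t)\,ds\right].$$
By (iii), the total mass of $\pi$ is $\bar N:=\mathbb E\|\xi\|_1$. Since there are at most $m$ requests,
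$$\pi\{w(e)\le s_0\}\le m\,s_0\qquad\text{for every } s_0\ge 0. \tag{2}$$

Let $F(\varphi,w)$ be a convex function with $F(0,0)=0$, and let $\partial_eF$ be its right derivative with respect to $w(e)$. Jensen's inequality and (iii) give
$$\mathbb E[F(\varphi_t,w_t)\mid\mathcal F_{t-1}]\ge F(\varphi_{t-1},\,w_{t-1}+g_t\mathbf 1_{e_t}).$$
Subtracting $F(\varphi_{t-1},w_{t-1})$ and summing over $t$ yields
$$\int\partial_eF\,d\pi\le\mathbb E\,F(\xi,|\xi|). \tag{3}$$

### 3.2 A Single Scale

Consider an interval of cells that is divided into $K$ consecutive bins, and a state in which $e$ lies in bin $j$. Let $X_k$ and $Y_k$ be the sums of $\varphi$ and of $w$ over bin $k$. By Lemma 2(ii),
$$Y_k=X_k\ge0\ \ (k<j),\qquad Y_j\ge|X_j|,\qquad Y_k=-X_k\ge0\ \ (k>j). \tag{4}$$
A triple $(X,Y,j)$ that satisfies (4) will be called *admissible*.

We need a convex function that is small when the bins are equally loaded, and that increases whenever the pointer's bin holds noticeably more than a $K^{-2}$ share of the mass.

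**Proposition 3.** *For every $\delta\in(0,1)$ there are an integer $K\ge3$, a constant $C$, and a convex function $\Psi:\mathbb R^K\times\mathbb R^K\to\mathbb R$ with $\Psi(0,0)=0$ such that:*

**(i)** *$\Psi(X,Y)\le C\big(\|\widetilde X\|_1+\|\widetilde Y\|_1\big)$ for all $X$ and $Y$.*

**(ii)** *At every admissible $(X,Y,j)$ the right derivative of $\Psi$ with respect to $Y_j$ is at least $-\delta$. It is at least $1-\delta$ if*
$$Y_j>K^{\delta-2}\sum_{k=1}^KY_k. \tag{5}$$

The proof uses the following notion. For $1<j<K$ put
$$o_j(X):=\max\{|X_j-X_{j-1}|,\ |X_j-X_{j+1}|\}.$$
Let $X$ be nonconstant. An index $1<j<K$ is *steep* for $X$ if there is a real *level* $x$ such that
$$X_k\ge x\ \ (k<j),\qquad X_k\le x\ \ (k>j),\qquad o_j(X)\ge\tfrac12K^{\delta-2}\sum_{k=1}^K|X_k-x|. \tag{6}$$
Let $\mathcal S(X)$ consist of the steep indices together with $1$ and $K$. This set does not change when a constant is added to all coordinates of $X$, or when $X$ is multiplied by a positive number.

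**Lemma 4.** *$|\mathcal S(X)|\le6+64K^{1-\delta}\ln(K+1)$ for every nonconstant $X\in\mathbb R^K$.*

See Appendix A.1 for the proof.

**Proof of Proposition 3.** Fix $K$ so large that the bound of Lemma 4 is at most $\delta K$.

*Step 1: the function.* Let $\Omega$ be the set of unit vectors in $\mathbb R^K$ whose coordinates sum to zero. For each $j$, the set of $\omega\in\Omega$ for which $j$ is steep is closed. Indeed, the inequalities in (6) are weak, and the level lies in $[\omega_{j+1},\omega_{j-1}]\subseteq[-1,1]$.

Hence every $\omega\in\Omega$ has a neighborhood on which $\mathcal S(\cdot)\subseteq\mathcal S(\omega)$. By the Lebesgue number lemma, there is an $r>0$ such that every open ball of radius $r$ in $\Omega$ lies in one of these neighborhoods.

Let $\mathcal P$ be the set of pairs $(\omega,A)$, with $\omega\in\Omega$ and $A\subseteq\{1,\ldots,K\}$, such that
$$|A|\le\delta K\qquad\text{and}\qquad A\supseteq\mathcal S(\omega')\ \text{ for all }\omega'\in\Omega\text{ with }\|\omega'-\omega\|<r.$$
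The set $\mathcal P$ is compact, and by the choice of $r$ every $\omega\in\Omega$ occurs in some pair. Fix $\Lambda>16K/r^2$ and define
$$\Psi_0(X,Y):=\max_{(\omega,A)\in\mathcal P}\Big\{\Lambda\,\omega\cdot X+\sum_{k\in A}\widetilde Y_k\Big\},$$
$$\Psi_k(X,Y):=\max\Big\{Y_k-\tfrac12(Y_{k-1}+Y_{k+1}),\ \ o_k(X)\Big\}\qquad(1<k<K).$$
Let $\Psi:=\Psi_0+\sum_{1<k<K}\Psi_k$. Each summand is a maximum of a bounded family of linear functions of $(\widetilde X,\widetilde Y)$. Thus $\Psi$ is convex, vanishes at the origin, and satisfies (i).

*Step 2: the derivative is at least $-\delta$.* Fix an admissible $(X,Y,j)$, and let $\partial$ denote the right derivative with respect to $Y_j$.

Let $k\ne j$ with $1<k<K$. Then $Y_k=|X_k|$ and $Y_{k\pm1}\ge|X_{k\pm1}|$, so the maximum in $\Psi_k$ is attained by $o_k(X)$. This term does not depend on $Y$, and hence $\partial\Psi_k\ge0$. If $1<j<K$ then also $\partial\Psi_j\ge0$, because $\Psi_j$ is nondecreasing in $Y_j$.

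Finally, let $(\omega,A)$ be a maximizing pair for $\Psi_0$. Then
$$\partial\Psi_0\ge\mathbf 1_{\{j\in A\}}-|A|/K\ge\mathbf 1_{\{j\in A\}}-\delta .$$

*Step 3: the derivative under (5).* By Step 2 it suffices to show that $j\in A$ or $\partial\Psi_j=1$. The set $A$ always contains $1$ and $K$, so assume $1<j<K$. By (4),
$$\tfrac12(Y_{j-1}+Y_{j+1})=\tfrac12(X_{j-1}-X_{j+1})\le o_j(X).$$
Therefore $\partial\Psi_j=1$ if $Y_j>2o_j(X)$.

Suppose that $Y_j\le2o_j(X)$. By (5),
$$o_j(X)>\tfrac12K^{\delta-2}\sum_k|X_k| .$$
So $X$ is nonconstant, and $j$ is steep with level $0$. That is, $j\in\mathcal S(\omega')$ for $\omega':=\widetilde X/\|\widetilde X\|$.

It remains to check that $\omega$ is close to $\omega'$. Since $X_1\ge0\ge X_K$, each $|X_k|$ is at most $\max X-\min X\le2\|\widetilde X\|$. The same bound holds for $o_j(X)$. Hence $0\le Y_k\le4\|\widetilde X\|$ for all $k$, and any sum of coordinates of $\widetilde Y$ is at most $4K\|\widetilde X\|$ in absolute value. Comparing $(\omega,A)$ with a pair that contains $\omega'$ gives
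$$\Lambda(1-\omega\cdot\omega')\le8K .$$
Thus $\|\omega-\omega'\|^2\le16K/\Lambda<r^2$, and so $j\in\mathcal S(\omega')\subseteq A$. $\square$

### 3.3 Adding Up the Scales

**Proof of Theorem 1.** Choose $0<\delta<1/10$ with $10\delta<2-a$, and take $K$, $C$, and $\Psi$ from Proposition 3. Choose $0<\varepsilon\le\delta$ so small that, for all large $J$,
$$2C\left(J\sqrt{2\varepsilon\ln K}+\varepsilon J+3\right)\le\delta J. \tag{7}$$
We will show that, for $n=K^J$ with $J$ large,
$$S(n,m)\ge n^{1-\varepsilon}\quad\Longrightarrow\quad m\ge\tfrac12n^{2-10\delta}. \tag{8}$$
This suffices. Rounding a general $n$ up to a power of $K$ changes it by a bounded factor, so (8) gives the theorem with $\varepsilon/2$ in place of $\varepsilon$.

Assume that $S(n,m)\ge n^{1-\varepsilon}$, and take the random play of Lemma 2. For each scale $i=1,\ldots,J$, divide the board into *windows* of $K^i$ consecutive cells, and divide each window $W$ into $K$ equal bins. Let $X^W$ and $Y^W$ be the vectors of bin sums of $\varphi$ and $w$, and put
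$$F(\varphi,w):=\sum_W\Psi(X^W,Y^W),$$
where the sum is over the windows of all scales. We estimate the two sides of (3).

*Step 1: the final board.* Fix $\xi$, let $N:=\|\xi\|_1\ge n^{1-\varepsilon}$, and let $N_W$ be the number of signs in $W$. When $N_W>0$, let $D_W$ be the Kullback–Leibler divergence of $Y^W/N_W$ from the uniform distribution on the $K$ bins. The chain rule, applied to a uniformly chosen occupied cell, gives
$$\sum_WN_WD_W=N\ln(n/N)\le\varepsilon NJ\ln K .$$
Also $\sum_WN_W=NJ$. By the Pinsker and Cauchy–Schwarz inequalities,
$$\sum_W\|\widetilde Y^W\|_1\le\sum_WN_W\sqrt{2D_W}\le NJ\sqrt{2\varepsilon\ln K}.$$

If $W$ contains signs of only one kind, then $X^W=\pm Y^W$. By Lemma 2(i), at most one window of each scale $i$ contains both kinds, and for that window $\|\widetilde X^W\|_1\le2\min\{N,K^i\}$. Now
$$\sum_{i=1}^J\min\{N,K^i\}\le(\varepsilon J+3)N,$$
since the scales with $K^i\le N$ contribute at most $2N$, and there are at most $\varepsilon J+1$ other scales. Proposition 3(i) and (7) therefore give
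$$F(\xi,|\xi|)\le\delta JN. \tag{9}$$

*Step 2: the states along the way.* In a given state, exactly one window of each scale contains $e$, and its triple is admissible. Call the scale *heavy* if this triple satisfies (5), and let $H$ be the number of heavy scales. Proposition 3(ii) gives $\partial_eF\ge H-\delta J$. By (3) and (9),
$$\int H\,d\pi\le2\delta J\bar N .$$
Markov's inequality then yields $\pi\{H\le4\delta J\}\ge\bar N/2$.

*Step 3: counting requests.* Take a state with $H\le4\delta J$, and descend from the whole board to the cell $e$ through the bins that contain $e$. The total $w$-mass starts at no more than $n$ and never increases. At each scale that is not heavy it is multiplied by at most $K^{\delta-2}$. Hence
$$w(e)\le n\cdot n^{-(2-\delta)(1-4\delta)}\le n^{9\delta-1}.$$
By (2) and Step 2, $\bar N/2\le m\,n^{9\delta-1}$. Since $\bar N\ge n^{1-\varepsilon}\ge n^{1-\delta}$, this proves (8). $\square$

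**Remarks.** *(a)* The range $a<2$ cannot be extended, because $S(n,n^2)=\lceil n/2\rceil$ (Chen 2026, Theorem 16).

*(b)* The case $a=1$ is the combinatorial theorem from which Dagan et al. (2025) derive a calibration error of $O(T^{2/3-\varepsilon})$. The argument above is a separate proof of that theorem.

## 4 Quadratic Time Is Not Needed

We now show that (1) is false.

**Theorem 5.** *For every $\varepsilon>0$ there is a $c>0$ such that, for all sufficiently large $n$,*
$$S(n,m)\ge\left(\tfrac12-\varepsilon\right)n\qquad\text{whenever}\quad m\ge n^2\exp\left(-c\sqrt{\frac{\ln n}{\ln\ln n}}\right).$$

### 4.1 Crossings

A *crossing of size $L$* is a random path $Z_0=0,Z_1,\ldots,Z_\tau$ on the integers, with steps $\pm1$, that stops on first reaching $\pm L$. We require that $\mathbb E\tau<\infty$ and that $Z$ and $-Z$ have the same law. The path need not be Markov. For $t<\tau$ let
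$$P_t^+:=\mathbb P[\,Z_s>Z_t\text{ for all }t<s\le\tau\mid Z_0,\ldots,Z_t\,],$$
and define $P_t^-$ in the same way with $Z_s<Z_t$. These are the probabilities that a plus, and a minus, at $Z_t$ is safe from the rest of the path. For $|x|\le L$ put
$$G(x):=\sqrt{L^2-x^2}\;\;\mathbb E\Bigg[\sum_{t<\tau:\,Z_t=x}\sqrt{P_t^+P_t^-}\Bigg].$$

For the simple random walk, $P_t^\pm=1/(2(L\mp Z_t))$ and $x$ is visited $L-|x|$ times on average. Thus $2G(x)=L-|x|$ and $\mathbb E\tau=L^2$. The next proposition gives nearly the same $G$ in less time. Its part (i) is needed only for the induction.

**Proposition 6.** *Let $k\ge100$ and $0\le J\le k/3$ be integers. There is a crossing of size $L=k^J$ such that, for integers $x$:*

**(i)** *$\mathbb P[Z_s>x\text{ for all }s\le\tau]\ge-x/(L-x)$ when $-L\le x\le0$.*

**(ii)** *$2G(x)\ge(1-3J/k)(L-|x|)-L/k$ when $|x|\le L$.*

**(iii)** *$\mathbb E\tau\le L^2(1+k^{-1/2})^{-J}$.*

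We first derive the theorem from it.

**Proof of Theorem 5.** Fix $0<\eta<1/10$ with $4\eta+\sqrt{3\eta}\le\varepsilon$. Let $k:=\lceil\ln n/(\eta\ln\ln n)\rceil$, and let $J$ be the least integer with $L:=k^J\ge n/\eta$. As $n\to\infty$ we have $J\sim\ln n/\ln\ln n$ and $J/k\to\eta$, so Proposition 6 applies. Its crossing satisfies
$$\mathbb E\tau\le\left(\frac{kn}{\eta}\right)^2\exp\left(-(1+o(1))\sqrt{\frac{\eta\ln n}{\ln\ln n}}\right).$$
With $c:=\sqrt\eta/2$, this gives $\mathbb P[\tau>m]\le\eta$ for large $n$.

Fix a cell $x\in\{1,\ldots,n\}$, so that $x\le\eta L$. Write $\langle f\rangle$ for the expected sum of $f_t$ over the times $t<\tau$ with $Z_t=x$. Part (ii) gives, for large $n$,
$$\big\langle\sqrt{P^+P^-}\big\rangle\ge G(x)/L\ge\tfrac12-3\eta .$$
The path has at most one last visit to $x$, so $\langle P^++P^-\rangle\le1$. Consequently
$$\big\langle(\sqrt{P^+}-\sqrt{P^-})^2\big\rangle\le6\eta\qquad\text{and}\qquad\big\langle(\sqrt{P^+}+\sqrt{P^-})^2\big\rangle\le2 .$$
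The Cauchy–Schwarz inequality gives $\langle|P^+-P^-|\rangle\le2\sqrt{3\eta}$. Since $\min\{P^+,P^-\}\ge\sqrt{P^+P^-}-\frac12|P^+-P^-|$, we obtain
$$\big\langle\min\{P^+,P^-\}\big\rangle\ge\tfrac12-3\eta-\sqrt{3\eta}. \tag{10}$$

Fix an optimal pure labeler for $m$ requests, and extend it arbitrarily to longer plays. Let the pointer follow the crossing. At each time $t<\tau$ it requests $Z_t$ if $Z_t$ is an empty cell of the board, and otherwise does nothing.

Whenever $Z_t$ is on the board, that cell holds a sign just after time $t$, and the sign is determined by $Z_0,\ldots,Z_t$. With conditional probability at least $\min\{P_t^+,P_t^-\}$, the rest of the path stays strictly on the side from which this sign cannot be erased. Such a time is the last visit to its cell, so no cell is counted twice.

By (10), the expected number of signs on the final board is at least $(\frac12-3\eta-\sqrt{3\eta})n$. The number of signs is at most $S(n,m)$ when $\tau\le m$, and at most $n$ otherwise. Hence $S(n,m)\ge(\frac12-4\eta-\sqrt{3\eta})n$. $\square$

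### 4.2 Adding Momentum at One Scale

Fix $k\ge100$ and put
$$\lambda:=k^{-1/2},\qquad\chi:=\frac{\lambda}{1-\lambda},\qquad D:=1+2\chi=\frac{1+\lambda}{1-\lambda}.$$
The *outer walk* has states $(i,\sigma)$, where $i$ is its position and $\sigma$ is the direction of its last step. It starts at $(0,0)$ and stops when $|i|=k$. From $(i,\sigma)$ it moves to $(i\pm1,\pm1)$ with probability $(1\pm\lambda\sigma)/2$.

Let an *inner* crossing of size $L$ be given. Replace each outer step from $i$ to $i\pm1$ by an independent copy of the inner crossing, conditioned to end at $\pm L$ and translated by $iL$. The result is a crossing of size $kL$, which we call the *composite*.

The completed outer steps can be read off the composite path. Given these steps and the resulting state $(i,\sigma)$, the current inner path has density
$$1+\lambda\sigma\ \text{ on }\{\text{end at }L\},\qquad1-\lambda\sigma\ \text{ on }\{\text{end at }-L\} \tag{11}$$
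with respect to the law of the inner crossing.

We need two facts, which are proved in Appendix A.2. Roughly, momentum divides the number of visits to a site by $D$, and multiplies the chance of escaping from it by $D$.

**Lemma 7.** *Let $V(i)$ be the expected number of outer steps that start at $i$. Then $D\,V(i)\ge k-|i|$ for $|i|\le k$, and $\sum_iV(i)\le k^2/(1+\lambda)$.*

**Lemma 8.** *Suppose that the inner crossing satisfies part (i) of Proposition 6. Then so does the composite.*

*Moreover, let $x=(i+z)L$ be an integer, where $|i|<k$ and $|z|<1$. Let $Q^+$ be the probability that the composite, continued from the outer state $(i+1,+1)$, stays above $x$ until it stops. Then*
$$Q^+\ge\frac{D\,(1-z)\,\kappa(z)}{k-x/L+1},\qquad\text{where}\quad\kappa(z):=\begin{cases}\dfrac1{1-\lambda z},&z<0,\\[2ex]\dfrac{1+\lambda}{1+\lambda-\lambda z},&z\ge0.\end{cases}$$

The distortion $\kappa$ is of first order in $\lambda$, but the first-order terms cancel between the two directions:
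$$\kappa(z)\kappa(-z)=\frac{1+\lambda}{1+\lambda+\lambda^2|z|(1-|z|)}\ge1-\lambda^2. \tag{12}$$

**Proof of Proposition 6.** For $J=0$ take a single fair step, for which $G(0)=1/2$. Suppose that a crossing of size $L=k^J$ has the three properties, with $J+1\le k/3$, and form the composite. We mark its quantities with a prime.

Part (i) holds by Lemma 8. By symmetry, conditioning the inner crossing on its endpoint does not change its mean duration. Thus $\mathbb E\tau'=\mathbb E\tau\sum_iV(i)$, and (iii) follows from Lemma 7.

Part (ii) is trivial at $x=\pm kL$. Fix $|x|<kL$, and put
$$d_\pm:=k\mp x/L,\qquad d:=\min\{d_+,d_-\}.$$
Condition on a sequence of completed outer steps that leads to the state $(i,\sigma)$, where $x=(i+z)L$ and $|z|<1$. Consider an initial segment of the next inner path that ends at $zL$. Let $\mu$ be its probability under the inner law, and let $P^\pm$ be its two preservation probabilities under that law.

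By (11), the probability that this segment occurs and that the composite then stays above $x$ is
$$\mu P^+(1+\lambda\sigma)Q^+ .$$
For staying below $x$ it is $\mu P^-(1-\lambda\sigma)Q^-$, where $Q^-$ obeys the mirror image of the bound in Lemma 8. The segment contributes the geometric mean of these two probabilities to the expected sum in the definition of $G'(x)$. By Lemma 8 and (12), this mean is at least
$$\mu\sqrt{P^+P^-}\;\frac{(1-\lambda^2)\,D\,\sqrt{1-z^2}}{\sqrt{(d_++1)(d_-+1)}} .$$

The sum of $\mu\sqrt{P^+P^-}\sqrt{1-z^2}$ over all such segments is $G(zL)/L$. Now sum over the outer steps, multiply by $\sqrt{(kL)^2-x^2}=L\sqrt{d_+d_-}$, and apply Lemma 7. This gives
$$G'(x)\ge(1-\lambda^2)\,\frac{d}{d+1}\sum_i(k-|i|)\,G(x-iL), \tag{13}$$
where $i$ takes the two values $\lfloor x/L\rfloor$ and $\lfloor x/L\rfloor+1$.

For these two values we have
$$\sum_i(k-|i|)(L-|x-iL|)=Ld\qquad\text{and}\qquad\sum_i(k-|i|)\le2d+1 .$$
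Put $\gamma:=1-3J/k\in[0,1]$. Substituting the induction hypothesis in (13), and using $\lambda^2=1/k$, yields
$$\begin{aligned}
2G'(x)&\ge\Big(1-\frac1k\Big)\frac d{d+1}\Big(\gamma Ld-\frac{L(2d+1)}k\Big)\\
&\ge\Big(1-\frac1k\Big)\Big(\gamma L(d-1)-\frac{2Ld}k\Big)\\
&\ge\Big(\gamma-\frac3k\Big)Ld-L .
\end{aligned}$$
Since $Ld=kL-|x|$, this is (ii) for the composite. $\square$

### 4.3 The Time to Fill the Board

For $0<\rho<1/2$, let $M_\rho(n)$ be the least $m$ with $S(n,m)\ge\rho n$. Theorems 1 and 5 together give:

**Corollary 9.** *For every $0<\rho<1/2$,*
$$\boxed{\,M_\rho(n)=n^{2-o(1)}\qquad\text{and}\qquad M_\rho(n)=o(n^2).\,}$$

**Remarks.** *(a)* The inequality in (1) therefore holds, for large $n$, throughout $m\le n^a$ for every $a<2$. No choice of $\varepsilon$ and $C$ extends it to all $m\le n^2/C^2$.

*(b)* Reaching exactly $\lceil n/2\rceil$ signs takes $(1/8+o(1))n^2$ requests (Chen 2026, Theorem 16). Letting $\varepsilon$ tend slowly to zero in Theorem 5 shows that all but a vanishing fraction of this number can be reached in a vanishing fraction of that time.

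## A Appendix

### A.1 Counting Steep Indices

**Proof of Lemma 4.** Normalize $X$ to have mean $0$ and $\max_k|X_k|=1$. For every real $x$, the average $\frac1K\sum_k|X_k-x|$ is at least $|x|$. It is also at least $(\max X-\min X)/K\ge1/K$. Put $\theta:=K^{\delta-1}/4$. By (6), a steep index $j$ with level $x$ satisfies
$$o_j(X)\ge\theta\,(|x|+1/K).$$

Let $j_1<\cdots<j_q$ be the steep indices of one parity, and let $x_1,\ldots,x_q\in[-1,1]$ be their levels. The index $j_s+1$ lies strictly between $j_s$ and $j_{s+1}$, so
$$x_s\ge X_{j_s+1}\ge x_{s+1}.$$

For $1<s<q$ let $I_s:=[x_{s+1},x_{s-1}]$. The indices $j_s-1$, $j_s$, and $j_s+1$ all lie strictly between $j_{s-1}$ and $j_{s+1}$, so the corresponding coordinates of $X$ lie in $I_s$. Thus $I_s$ contains $x_s$ and has length at least $\theta(|x_s|+1/K)$.

Give $[-1,1]$ the measure $dx/(|x|+1/K)$, whose total mass is $2\ln(K+1)$. Take a subinterval of $I_s$ that contains $x_s$ and has length exactly $\theta(|x_s|+1/K)$. On it we have $|x|+1/K\le2(|x_s|+1/K)$, so $I_s$ has measure at least $\theta/2$.

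No point lies in the interior of more than two of the intervals $I_s$. Hence $(q-2)\theta/2\le4\ln(K+1)$, that is,
$$q\le2+32K^{1-\delta}\ln(K+1).$$
Adding the two parities and the indices $1$ and $K$ gives the bound. $\square$

### A.2 The Walk with Momentum

Both proofs use the fact that $i+\chi\sigma$ is a martingale of the outer walk. Indeed, the next direction has mean $\lambda\sigma$, and $(1+\chi)\lambda=\chi$.

**Proof of Lemma 7.** The first claim is trivial when $|i|=k$. Fix $i_0$ with $|i_0|<k$, and define
$$f(i,\sigma):=\begin{cases}|i-i_0|+\chi\sigma\,\mathrm{sgn}(i-i_0),&i\ne i_0,\\-\chi,&i=i_0.\end{cases}$$
The value $-\chi$ agrees with the linear formula on whichever side the walk enters $i_0$ from. Hence the expected increment of $f$ is zero at every $i\ne i_0$. From $i_0$ the next value is $1+\chi$, so the increment there is $D$.

By symmetry, the expected final value of $f$ is $k+\chi$. Optional stopping gives
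$$D\,V(i_0)=k-|i_0|+\chi\quad(i_0\ne0),\qquad D\,V(0)=k+2\chi .$$
This proves the first claim. Summing over $i_0$,
$$\sum_iV(i)=\frac{k^2+2k\chi}{D}\le\frac{k^2(1+\chi)}{D}=\frac{k^2}{1+\lambda}.\qquad\square$$

**Proof of Lemma 8.** Fix an integer $x$ with $-kL\le x<kL$, and write $x=(j-y)L$ with $j$ an integer and $0<y\le1$. For an outer state $(i,\sigma)$ with $i\ge j$, let $Q(i,\sigma)$ be the probability that the composite stays above $x$ from that state on.

*Step 1: a submartingale.* Put
$$c_y:=\chi+\frac{\lambda y(1-y)}{1+\lambda y}\ \ge\chi,$$
and define
$$h(i,\sigma):=\begin{cases}i-j+y+\chi\sigma+c_y,&i>j,\\[1ex](1+\lambda\sigma)\dfrac{yD}{1+\lambda y},&i=j.\end{cases}$$
Direct substitution gives
$$h(j,-1)=\frac{(1+\lambda)y}{1+\lambda y}=y-\chi+c_y,\qquad h(j+1,+1)=\frac{(1+y)D}{1+\lambda y}. \tag{14}$$

Follow $h$ along the outer walk, and replace it by $0$ once the composite has touched $x$. An inner path that starts from a site $i>j$ cannot touch $x$. By the first identity in (14), the expected increment at such a site is zero.

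From site $j$, the inner path avoids $x$ only if it ends at site $j+1$. By (11) and the hypothesis on the inner crossing, it avoids $x$ with probability at least $(1+\lambda\sigma)y/(1+y)$. By the second identity in (14), the expected next value is then at least $h(j,\sigma)$.

The process is thus a bounded submartingale, and its final value is $h(k,+1)$ or $0$. Therefore
$$Q(i,\sigma)\ge\frac{h(i,\sigma)}{h(k,+1)}. \tag{15}$$

*Step 2: the bound on $Q^+$.* We have $h(k,+1)\le k-x/L+1$. For $j<k$ this is because $\chi+c_y\le1$, and for $j=k$ it is because $(1+\lambda)Dy\le2y\le y+1$. Both inequalities use $\lambda\le1/10$.

Let $x=(i+z)L$. If $z<0$ then $j=i$ and $y=-z$. If $z\ge0$ then $j=i+1$ and $y=1-z$. In both cases, (14) and the definition of $h$ give
$$h(i+1,+1)=D(1-z)\kappa(z).$$
Now (15) yields the stated bound.

*Step 3: part (i) for the composite.* The case $x=0$ is trivial, so let $x<0$. Then $j\le0$, and $u:=-x/L=y-j$ lies in $(0,k]$. Since $h(k,+1)=k+u+\chi+c_y$, by (15) it suffices to show that
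$$(k+u)\,h(0,0)-u\,(k+u+\chi+c_y)\ge0 .$$

If $j<0$, then $h(0,0)=u+c_y$. The left-hand side equals $kc_y-u\chi$, which is nonnegative.

If $j=0$, then $u=y$. Put $R:=D/(1+\lambda y)\ge1$. Then $h(0,0)=yR$, and (14) gives $\chi+c_y=(1+y)(R-1)$. The left-hand side equals $y(k-1)(R-1)$, which is again nonnegative. $\square$
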